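\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\textnormal{\textsc{Opt}}\xspace}
\newcommand{\SOM}{\textnormal{\textsc{Som}}\xspace}
\newcommand{\FPM}{\textnormal{\textsc{Fpm}}\xspace}
\newcommand{\TS}{\textnormal{\textsc{TimeStamp}}\xspace}
\newcommand{\D}{\mathsf{D}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Oz}{\mathsf{O}_0}
\newcommand{\Oo}{\mathsf{O}_1}
\renewcommand{\arraystretch}{1.3}

\title{A Simple $10/3$-Competitive Online Algorithm\\
for List Update with Uniform Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basiak et al.\ (ESA 2025) proved that List Update, with every swap charged
one unit, admits a deterministic $3.3904$-competitive online algorithm. We
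give a short proof of a stronger bound. Our algorithm, \textsc{Stay-Or-Move},
compares two counts to decide whether to move the requested item, and it is
$10/3$-competitive. The analysis uses one four-state transition table and no
work functions. With other constants, the same proof gives ratio $13/4$.
\end{abstract}

\section{Introduction}

\paragraph{The List Update problem.}
An online algorithm stores items in a list and receives requests to them one
at a time. A request costs more the deeper its item lies, and between requests
the algorithm may swap neighboring items. Its total cost is compared with that
of an optimal offline algorithm \OPT. In the model of Sleator and
Tarjan~\cite{ST85}, the item just requested can be moved forward at no charge,
and \textsc{Move-To-Front} is $2$-competitive.

\paragraph{The uniform cost model.}
If all swaps cost $1$, the ratio of \textsc{Move-To-Front} rises to~$4$, and
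no deterministic algorithm has ratio below~$3$~\cite{RWS94}. The first
algorithm to beat $4$ was \textsc{Full-Or-Partial-Move} (\FPM), due to Basiak,
Bienkowski, B\"ohm, Chrobak, Je\.z, Sgall and Tatarczuk~\cite{BBB25}. They
proved the bound $(23+\sqrt{17})/8\approx 3.3904$, which is the best we are
aware of.

\paragraph{Our main result.}
We reprove their bound, with a smaller constant, by means of a simpler
algorithm that we call \textsc{Stay-Or-Move} (\SOM).

\begin{theorem}\label{thm:main}
\SOM is a deterministic online algorithm for List Update with uniform costs,
and $\SOM(\sigma)\le\frac{10}{3}\cdot\OPT(\sigma)$ for every initial list and
every request sequence~$\sigma$.
\end{theorem}

As in~\cite{BBB25}, there is no additive constant, the bound holds for both
partial and full access costs, and it extends to insertions and deletions
(Appendix~\ref{app:dynamic}). Since we replace the algorithm, we make no claim
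about the ratio of \FPM itself. The proof relies on no external result.

\paragraph{Technical challenges and new ideas.}
The starting point is Albers's algorithm \TS~\cite{Alb98}, which moves the
requested item past all items requested at most once since its own previous
request. With paid swaps it has a weakness: when two items are requested
alternately, it keeps exchanging them and pays four times as much as a fixed
list. \FPM chooses between a move of this kind and a longer one, all the way
to the front. We go in the opposite direction: the alternative to the \TS move
is not to move at all.

Two further changes shorten the proof. First, \FPM keeps for each item a
pointer to a target item. Pointers can coincide, and they have to be repaired
when their target is requested. We keep an interval of time instead, so there
are no ties, and a request changes only the pairs that contain the requested
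item. Second, \FPM maintains a work function for each pair of items, and its
analysis has six pair states, three transition tables and irrational
potentials. We need only a parity bit for overlapping intervals, and we bound
\OPT directly by counting inversions.

\paragraph{Related work.}
The closest work is~\cite{BBB25}, and we take several ideas from it: the
classification of pairs as disjoint, overlapping or nested, a potential that
is a sum over pair states, and the choice between two actions according to
their amortized costs. Our firm pairs (Section~\ref{sec:opt}) are modeled on
the pairs that, in that paper, are ordered in agreement with their work
function. Describing a list by sorting on one past request per item is the
critical-request view of Amb\"uhl, G\"artner and von Stengel~\cite{AGS13}.
Inversion potentials go back to~\cite{ST85}. Skipping moves to save on paid
swaps is the principle of the \textsc{Counter} algorithms~\cite{RWS94} and of
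the randomized version of \TS by Albers and Janke~\cite{AJ20}.

\section{Preliminaries}

\paragraph{Model.}
Both the online algorithm and \OPT start from the same list. In step
$t=1,2,\dots$ one item is requested. Accessing it costs the number of items in
front of it; this is the \emph{partial} cost. Exchanging two adjacent items
costs~$1$. The online algorithm swaps only after an access, while \OPT may
swap at any time. The \emph{full} cost adds $1$ per request to both
algorithms, so an upper bound on the ratio for partial costs also holds for
full costs.

\paragraph{Notation.}
We write $y\prec x$ if $y$ is in front of $x$ in the list of \SOM. Pairs of
items are unordered. The item requested in the current step is denoted $z$.
Its \emph{predecessors} and \emph{successors} are the items $y$ with
$y\prec z$ and $z\prec y$, respectively, at the beginning of the step.

\section{Algorithm Stay-Or-Move}

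For each item $x$, \SOM stores an interval $[a_x,b_x]$, and it keeps the list
\emph{sorted by decreasing left endpoints}. The item initially at position $i$
starts with $[-i,-i]$.

\paragraph{Serving a request.}
After accessing $z$ in step $t$, \SOM takes one of two actions.
\begin{itemize}
\item \emph{Stay:} replace $[a_z,b_z]$ by $[a_z,t]$. The list does not change.
\item \emph{Move:} replace $[a_z,b_z]$ by $[b_z,t]$, and swap $z$ forward
until the list is sorted again.
\end{itemize}
Each endpoint of the interval of $x$ is either the initial number of $x$ or
the time of a request to~$x$. Hence different items never share an endpoint.

\paragraph{States.}
Let $y\prec x$, so that $a_x<a_y\le b_y$. According to the position of $b_x$,
the pair $\{x,y\}$ is
\begin{itemize}
\item \emph{disjoint} (state $\D$) if $b_x<a_y$,
\item \emph{overlapping} (state $\Oz$ or $\Oo$) if $a_y<b_x<b_y$,
\item \emph{nested} (state $\N$) if $b_y<b_x$.
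\end{itemize}
The subscript of an overlapping pair is a bit stored by \SOM. It is set to $0$
whenever the pair becomes overlapping, and it is flipped in each step that
swaps the pair and leaves it overlapping. Initially all pairs are in
state~$\D$.

\paragraph{Choosing the action.}
Let $n$, $m_0$ and $m_1$ be the numbers of predecessors of $z$ whose pair with
$z$ is in state $\N$, $\Oz$ and $\Oo$, respectively, at the beginning of the
step. Then
\[
  \text{\SOM moves if } n\ge 2m_0, \text{ and stays otherwise.}
\]

\section{Analysis of Stay-Or-Move}

We first list the state transitions. We then define a count $k_t$ for each
step, and show that $\sum_t k_t$ is at most the cost of \OPT and at least
$\frac{3}{10}$ of the cost of \SOM.

\subsection{State Transitions}

\begin{lemma}\label{lem:transitions}
A request to $z$ changes neither the order nor the state of a pair that does
not contain~$z$. The pairs $\{y,z\}$ change as in
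Table~\ref{tab:transitions}.
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{|l|cccc|cccc|}
\hline
 & \multicolumn{4}{c|}{$y$ is a predecessor}
 & \multicolumn{4}{c|}{$y$ is a successor}\\
\hline
State before & $\D$ & $\N$ & $\Oz$ & $\Oo$ & $\D$ & $\N$ & $\Oz$ & $\Oo$\\
\hline
After a stay & $\N$ & $\N$ & $\N$ & $\N$ & $\D$ & $\Oz$ & $\Oz$ & $\Oo$\\
After a move & $\N$ & $\D^*$ & $\Oo^*$ & $\Oz^*$ & $\D$ & $\Oz$ & $\D$ & $\D$\\
\hline
\end{tabular}
\caption{Transitions of $\{y,z\}$. The pair is swapped exactly in the starred
cases.}
\label{tab:transitions}
\end{table}

\begin{proof}
Only the interval of $z$ changes, which gives the first claim. Let $[a,b]$ be
this interval before the step. Afterwards it is $[a,t]$ or $[b,t]$, where
$t>b_y$.

Let $y$ be a predecessor, so $a<a_y$. A stay makes the pair nested, because
$[a,t]$ contains $[a_y,b_y]$. For a move, compare $[b,t]$ with $[a_y,b_y]$.
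\begin{itemize}
\item In state $\D$ we have $b<a_y$. So $z$ remains behind $y$, and the pair
becomes nested.
\item In state $\N$ we have $b_y<b$. So $z$ passes $y$, and the pair becomes
disjoint.
\item In states $\Oz$ and $\Oo$ we have $a_y<b<b_y$. So $z$ passes $y$, the
pair still overlaps, and its bit flips.
\end{itemize}

Let $y$ be a successor. The left endpoint of $z$ does not decrease, so $z$
remains in front of $y$. As $t>b_y$, the pair ends up disjoint if $b_y$ is
smaller than the new left endpoint of $z$ (which is $a$ or $b$), and
overlapping otherwise. It remains to recall that $b_y<a$ in state $\D$, that
$b_y>b$ in state $\N$, and that $a<b_y<b$ in states $\Oz$ and~$\Oo$.
\end{proof}

\subsection{Lower Bound on OPT}\label{sec:opt}

Call a pair \emph{firm} if its state is $\D$ or $\Oz$. Let $k_t$ be the number
of predecessors of $z$ that form a firm pair with $z$ at the beginning of
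step~$t$. Table~\ref{tab:transitions} shows two facts.
\begin{enumerate}
\item[(F1)] A pair counted in $k_t$ is not firm after step $t$.
\item[(F2)] If $\{y,z\}$ is firm after step $t$, then $z\prec y$ at that time.
\end{enumerate}

\begin{lemma}\label{lem:opt}
$\sum_t k_t\le\OPT(\sigma)$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the number of firm pairs that \SOM and \OPT order differently.
Initially $\Psi=0$, and a swap by \OPT increases $\Psi$ by at most its
cost,~$1$.

Now keep the list of \OPT fixed while \OPT accesses $z$ and \SOM executes
step~$t$. Only the pairs $\{y,z\}$ contribute to $k_t+\Delta\Psi$.
\begin{itemize}
\item Suppose that $y$ is in front of $z$ in the list of \OPT. The pair adds
at most $1$ to $k_t$ and at most $1$ to $\Delta\Psi$, and by (F1) it cannot do
both. Its contribution is at most~$1$.
\item Suppose that $y$ is behind $z$ in the list of \OPT. By (F2), the pair is
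not counted in $\Psi$ after the step. If it is counted in $k_t$, then it was
counted in $\Psi$ before the step. Its contribution is at most~$0$.
\end{itemize}
Thus $k_t+\Delta\Psi$ is at most the access cost of \OPT. Summing over all
steps and all swaps of \OPT, and using $\Psi\ge0$, proves the lemma.
\end{proof}

\subsection{Amortized Analysis}\label{sec:amortized}

Give each pair a potential determined by its state,
\[
  \varphi(\D)=0,\qquad
  \varphi(\N)=\varphi(\Oz)=\tfrac73,\qquad
  \varphi(\Oo)=\tfrac{13}{3},
\]
and let $\Phi$ be the sum of the potentials of all pairs. We write
$\Delta_t\SOM$ for the cost of \SOM in step $t$, and $\Delta_t\Phi$ for the
change of $\Phi$ in this step.

\begin{lemma}\label{lem:amortized}
In every step $t$, we have $\Delta_t\SOM+\Delta_t\Phi\le\frac{10}{3}k_t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:transitions}, only the pairs $\{y,z\}$ matter. If $y$ is a
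successor, the pair costs nothing and its potential does not increase, since
its only possible changes are $\N\to\Oz$ and a change to~$\D$.

If $y$ is a predecessor, the pair costs $1$ for the access and $1$ more if it
is swapped. Its contribution to
$\Delta_t\SOM+\Delta_t\Phi-\frac{10}{3}k_t$ is this cost, plus its change of
potential, minus $\frac{10}{3}$ if it is firm before the step.
Table~\ref{tab:transitions} gives the following values.
\[
\begin{array}{|c|l|l|}
\hline
\text{State before} & \text{Stay} & \text{Move}\\
\hline
\D  & 1+\frac73-\frac{10}{3}=0   & 1+\frac73-\frac{10}{3}=0\\
\N  & 1+0=1                      & 2-\frac73=-\frac13\\
\Oz & 1+0-\frac{10}{3}=-\frac73  & 2+2-\frac{10}{3}=\frac23\\
\Oo & 1-2=-1                     & 2-2=0\\
\hline
\end{array}
\]
If \SOM moves, then $n\ge2m_0$, and the contributions add up to
$\frac13(2m_0-n)\le0$. If it stays, then $n<2m_0$, and they add up to
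$n-\frac73m_0-m_1\le0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The potential $\Phi$ starts at $0$ and is never negative. Summing
Lemma~\ref{lem:amortized} over all steps and applying Lemma~\ref{lem:opt}, we
get
\[
  \SOM(\sigma)\;\le\;\tfrac{10}{3}\sum_t k_t
  \;\le\;\tfrac{10}{3}\cdot\OPT(\sigma). \tag*{$\square$}
\]

\section{Final Remarks}

Lemmas~\ref{lem:transitions} and~\ref{lem:opt} hold for every rule that
chooses between staying and moving. We picked the rule $n\ge 2m_0$ for its
simplicity; one that also takes $m_1$ into account achieves ratio $13/4$
(Appendix~\ref{app:better}). The optimal deterministic ratio therefore lies
between $3$ and $3.25$. The question of~\cite{BBB25}, whether it equals $3$,
is not settled here.

\appendix

\section{Handling Insertions and Deletions}\label{app:dynamic}

In the dynamic variant, an insertion appends a new item to the list, at a cost
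equal to the length of the list. A deletion accesses an item and then removes
it. Paid swaps are allowed as before. \SOM gives an inserted item the interval
$[s,s]$, where $s$ is smaller than all endpoints used so far. It serves a
deletion as an ordinary request and then discards the item.

\begin{theorem}
In the dynamic variant, $\SOM(\sigma)\le\frac{10}{3}\cdot\OPT(\sigma)$ for
every input~$\sigma$.
\end{theorem}

\begin{proof}
Insertions cost the same for both algorithms, so it suffices to prove the
bound without these costs. Take $\Phi$ and $\Psi$ over the pairs currently in
the list, and put $k_t=0$ for insertions. An insertion creates only pairs in
state $\D$, which the two algorithms order in the same way, so it changes
neither $\Phi$ nor~$\Psi$. Discarding an item removes non-negative terms from
$\Phi$ and $\Psi$ and does not affect the other pairs. Hence the proofs of
Lemmas~\ref{lem:opt} and~\ref{lem:amortized}, and of Theorem~\ref{thm:main},
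remain valid.
\end{proof}

\section{A Variant with Ratio $13/4$}\label{app:better}

\begin{theorem}
If \SOM is modified to move exactly when $5n\ge 11m_0+4m_1$, then its cost on
every input $\sigma$ is at most $\frac{13}{4}\cdot\OPT(\sigma)$, in both the
static and the dynamic variant.
\end{theorem}

\begin{proof}
Only Lemma~\ref{lem:amortized} has to be redone. Take $\varphi(\D)=0$,
$\varphi(\N)=\varphi(\Oz)=\frac94$ and
$\varphi(\Oo)=\frac94+\frac95$. As before, the potential of a pair formed by
$z$ and a successor does not increase. The contributions of predecessors to
$\Delta_t\SOM+\Delta_t\Phi-\frac{13}{4}k_t$ are as follows.
\[
\begin{array}{|c|l|l|}
\hline
\text{State before} & \text{Stay} & \text{Move}\\
\hline
\D  & 1+\frac94-\frac{13}{4}=0   & 1+\frac94-\frac{13}{4}=0\\
\N  & 1+0=1                      & 2-\frac94=-\frac14\\
\Oz & 1+0-\frac{13}{4}=-\frac94  & 2+\frac95-\frac{13}{4}=\frac{11}{20}\\
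\Oo & 1-\frac95=-\frac45         & 2-\frac95=\frac15\\
\hline
\end{array}
\]
For a move they add up to $\frac1{20}(11m_0+4m_1-5n)\le0$. For a stay they add
up to $n-\frac94m_0-\frac45m_1\le\frac15(5n-11m_0-4m_1)<0$. Hence
$\Delta_t\SOM+\Delta_t\Phi\le\frac{13}{4}k_t$ in every step, and we conclude
as before.
\end{proof}

\end{document}
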